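\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\BB}{{\mathbb B}}
\newcommand{\BC}{{\mathbb C}}
\newcommand{\BD}{{\mathbb D}}
\newcommand{\BT}{{\mathbb T}}
\newcommand{\sE}{{\mathcal E}}
\newcommand{\sH}{{\mathcal H}}
\newcommand{\sU}{{\mathcal U}}
\newcommand{\sX}{{\mathcal X}}
\newcommand{\sY}{{\mathcal Y}}
\newcommand{\SA}{\mathcal{SA}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\ands}{\quad\mbox{and}\quad}

\begin{document}

\title[Schur--Agler functions without finite contractive realizations]
{Rational Schur--Agler functions without finite dimensional contractive realizations}
\author{Claude}
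\date{Autonomous unpublished manuscript}

\begin{abstract}
A rational function in the Schur--Agler class has a contractive state space realization, and it also has a finite dimensional one. We show that on the polydisc in three or more variables, and on the ball in two or more variables, it need not have a realization with both properties. The counterexamples are scalar polynomials. As a result, the disc and the bidisc are the only products of matrix balls on which every rational Schur--Agler function has a finite dimensional contractive realization.
\end{abstract}

\maketitle

\section{Introduction}\label{secintro}

In this paper $\Omega$ is a \emph{polyball}, that is, the set of all tuples $z=(z^{(1)},\ldots,z^{(k)})$ in which $z^{(j)}$ is a complex $\ell_j\times m_j$ matrix of norm less than one. The main examples are the polydisc $\BD^d$, with $d$ blocks of size $1\times1$, and the ball $\BB_d$, with one block of size $1\times d$. Given Hilbert spaces $\sX_1,\ldots,\sX_k$, called state spaces, put
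\[
Z(z)=\bigoplus_{j=1}^k z^{(j)}\otimes I_{\sX_j}:\ \sX'=\bigoplus_{j=1}^k\sX_j^{m_j}\ \to\ \sX=\bigoplus_{j=1}^k\sX_j^{\ell_j}.
\]
Let $f$ be a matrix function on $\Omega$, whose values act from $\sU$ to $\sY$. A \emph{contractive realization} of $f$ is a representation
\begin{equation}\label{real}
f(z)=D+C\big(I-Z(z)A\big)^{-1}Z(z)B\qquad(z\in\Omega)
\end{equation}
for which the operator
\begin{equation}\label{defU}
U=\begin{bmatrix}A&B\\ C&D\end{bmatrix}:\begin{bmatrix}\sX\\ \sU\end{bmatrix}\to\begin{bmatrix}\sX'\\ \sY\end{bmatrix}
\end{equation}
is a contraction. We call $\sum_j\dim\sX_j$ the \emph{state dimension}, and we say that the realization is \emph{finite} if this number is finite.

The functions with a contractive realization form the \emph{Schur--Agler class} $\SA(\Omega)$. By Agler's theorem \cite{Ag90}, $\SA(\BD^d)$ consists of the analytic functions $f$ such that $\|f(T)\|\le1$ for all $d$-tuples $T$ of commuting strict contractions. See \cite{AT03,BB04} for the corresponding result on polyballs. The class $\SA(\BB_d)$ consists of the contractive multipliers of the Drury--Arveson space $H^2_d$; see \cite{BTV01}.

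A function with a finite contractive realization is rational and belongs to $\SA(\Omega)$. The \emph{finite realization problem} asks for the converse: does every rational function in $\SA(\Omega)$ have a finite contractive realization? In system theory this is the question whether such a function can always be implemented by a passive system with finite dimensional state spaces.

On the disc the answer is affirmative by a theorem of Arov \cite{Ar79}. For rational inner functions it is affirmative on the bidisc by Kummert \cite{Ku89}, and on every polydisc by Knese \cite{Kn11} and Ball and Kaliuzhnyi-Verbovetskyi \cite{BK14}. Grinshpan, Kaliuzhnyi-Verbovetskyi, Vinnikov and Woerdeman \cite{GKVW16} treated the strictly contractive case: if $f\in\SA(\Omega)$ is rational and regular on the closure of $\Omega$, then $\rho f$ has a finite contractive realization for $0<\rho<1$. Finally, Knese \cite[Theorem 1.3]{Kn21} gave an affirmative answer for all rational functions in $\SA(\BD^2)$. His proof uses Dritschel's two-variable Fej\'er--Riesz theorem; see \cite{Dr25} and the addendum \cite{DKMV26}. A version for the symmetrized bidisc appears in \cite{BW26}. To the best of our knowledge the problem has remained open for $\BD^d$ with $d\ge3$ and for $\BB_d$ with $d\geq2$. Here we solve it for all polyballs.

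For a scalar function $\sigma$ on $\BD$ define $f_\sigma$ on $\BD^3$ by
\begin{equation}\label{deff}
f_\sigma(z_1,z_2,z_3)=x^3+\sigma(z_3)\,xy^2,\quad\mbox{where}\quad x=\frac{z_1+z_2}{2},\quad y=\frac{z_1-z_2}{2}.
\end{equation}
Our first theorem concerns the polynomials $f_\sigma$ obtained from
\begin{equation}\label{defsigma}
\sigma_t(w)=-\tfrac32+t\,(10+15w+6w^2+w^3)\qquad(t\ge0).
\end{equation}

\begin{thm}\label{mainthm1}
There is a number $t_*$, with $0<t_*<1/9$, such that the following holds:
\begin{itemize}
\item[\textup{(i)}] for $0\le t<t_*$ the polynomial $f_{\sigma_t}$ has a finite contractive realization;
\item[\textup{(ii)}] for $t=t_*$ it belongs to $\SA(\BD^3)$ and has no finite contractive realization;
\item[\textup{(iii)}] for $t>t_*$ it does not belong to $\SA(\BD^3)$.
\end{itemize}
\end{thm}

The method comes from the work of Frazho, ter Horst and Kaashoek \cite{FtHK} on the Leech equation $GX=K$ with stable rational data on the disc, which builds on \cite{tH13}. Assuming that $T_GT_G^*-T_KT_K^*\ge0$, where $T_G$ and $T_K$ are Toeplitz operators, they use an outer spectral factor to construct a rational function $F$ such that
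\begin{equation}\label{completion}
T_GT_G^*-T_KT_K^*-T_FT_F^*\quad\mbox{is nonnegative and of finite rank.}
\end{equation}
After $K$ has been completed by $F$ in this way, the lurking isometry of Ball and Trent \cite{BT98} is a finite matrix. For $G=I$ one obtains Arov's theorem.

We use this idea both to build realizations and to rule them out. On the tridisc the construction has three steps:
\begin{enumerate}
\item From a contractive realization of $f_\sigma$, extract an analytic function $q$ of one variable with $|\sigma-2q-q^2|\le1-|q|^2$.
\item Given any such $q$, complete it by the outer spectral factor of $1-|q|^2$.
\item Pass from the completed function back to a contractive realization of $f_\sigma$.
\end{enumerate}
Under these steps finite realizations correspond to rational functions $q$. For $t=t_*$ a rational $q$ would have to satisfy the inequality with equality on the unit circle, and a comparison of pole orders shows that this is impossible.

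On the ball we use that a completion as in \eqref{completion} is also necessary for a finite contractive realization. The second theorem gives a polynomial that cannot be completed by any nonzero rational function.

\begin{thm}\label{mainthm2}
Let $p(z)=1+4z_1^2z_2^2$, let $M_p$ be the operator of multiplication by $p$ on $H^2_2$, and put $f=p/\|M_p\|$. Then $f\in\SA(\BB_2)$, and the following holds:
\begin{itemize}
\item[\textup{(i)}] if $F$ is a rational row function and $\begin{bmatrix}f&F\end{bmatrix}\in\SA(\BB_2)$, then $F=0$;
\item[\textup{(ii)}] $f$ has no finite contractive realization.
\end{itemize}
\end{thm}

Together with the theorems of Arov and Knese, the two examples cover every polyball.

\begin{thm}\label{mainthm3}
For a polyball $\Omega$ the following are equivalent:
\begin{itemize}
\item[\textup{(i)}] every rational matrix function in $\SA(\Omega)$ has a finite contractive realization;
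\item[\textup{(ii)}] every scalar polynomial in $\SA(\Omega)$ has a finite contractive realization;
\item[\textup{(iii)}] $\Omega=\BD$ or $\Omega=\BD^2$.
\end{itemize}
\end{thm}

\begin{remark}
Neither example is explained by a failure of sums of squares on the boundary. If $f=f_{\sigma_{t_*}}$, then on $\BT^3$ the function $1-|f|^2$ is a nonnegative trigonometric polynomial in the two variables $z_1/z_2$ and $z_3$. By Scheiderer's theorem \cite{Sch06} it equals $FF^*$ for some polynomial row $F$. If $f$ is as in Theorem \ref{mainthm2}, then $|f|<1$ on the closed ball (see Lemma \ref{lemeig}), and by \cite{CD96} there is a polynomial row $F$ with $1-|f|^2=FF^*$ on the sphere. What cannot be achieved in either case is the counterpart of the nonnegativity in \eqref{completion}.
\end{remark}

\begin{remark}
That an extremal solution of an analytic optimization problem meets its constraint with equality is a familiar principle; see Helton and Howe \cite{HH86}. It is also known that control problems with several constraints can have irrational optimizers; see Megretski \cite{Me94}. The proof of Theorem \ref{mainthm1} is in the spirit of these results but does not depend on them. It does not give a closed formula for $t_*$.
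\end{remark}

There are six sections besides this introduction. Section \ref{seccompl} carries out the three steps above for an arbitrary bounded analytic $\sigma$. Theorems \ref{mainthm1}, \ref{mainthm2} and \ref{mainthm3} are proved in Sections \ref{secProof1}, \ref{secProof2} and \ref{secProof3}. In Section \ref{secstrict} we deduce that the state dimension in the theorem of \cite{GKVW16} cannot be bounded in terms of the degree. Section \ref{secexample} contains an example.

\medskip\noindent\textbf{Some terminology and notation.}
The unit circle is denoted by $\BT$, and $H^\infty$ is the space of bounded analytic scalar functions on $\BD$. A \emph{Schur function} is an analytic function on $\BD$ whose values are contractions. For a scalar rational function $g$ of one variable we put $g^*(w)=\overline{g(1/\bar w)}$, so that $g^*=\bar g$ on $\BT$. A rational function in $H^\infty$ has no poles in the closed disc. For a hermitian matrix $T$ we write $T\ge0$ if it is nonnegative, and $T>0$ if in addition it is invertible. The transpose is denoted by ${}^\top$. The space $H^2_2$ has reproducing kernel $(1-\langle z,\lambda\rangle)^{-1}$ on $\BB_2$. The monomials form an orthogonal basis of this space, with $\|z^\alpha\|^2=\alpha!/|\alpha|!$.

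\section{Completion by a spectral factor and contractive realizations}\label{seccompl}

We first record how completions and realizations are related. The lemma is the standard lurking isometry argument; cf.\ \cite{BT98}, \cite[Section 4]{FtHK} and \cite[Theorem 2.1]{Kn21}.

\begin{lem}\label{lemlurk}
A matrix function $f$ on $\Omega$ has a contractive realization with state spaces $\sX_1,\ldots,\sX_k$ if and only if there are a Hilbert space $\sE$ and functions $\Lambda(z):\sX\to\sY$ and $F(z):\sE\to\sY$ such that for all $z,\lambda\in\Omega$
\begin{equation}\label{fundid}
I-f(z)f(\lambda)^*-F(z)F(\lambda)^*=\Lambda(z)\big(I-Z(z)Z(\lambda)^*\big)\Lambda(\lambda)^*.
\end{equation}
If the state spaces are finite dimensional, then $\Lambda$ and $F$ can be chosen to be rational matrix functions, analytic on $\Omega$.
\end{lem}

\begin{proof}[\bf Proof]
Given \eqref{real}, put $\Lambda(z)=C(I-Z(z)A)^{-1}$ and $M(z)=\begin{bmatrix}\Lambda(z)Z(z)&I\end{bmatrix}$. Then
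\begin{equation}\label{rowid}
M(z)U=\begin{bmatrix}\Lambda(z)&f(z)\end{bmatrix}.
\end{equation}
Hence \eqref{fundid} holds with $F(z)=M(z)(I-UU^*)^{1/2}$. These formulas also prove the last statement.

Conversely, assume \eqref{fundid}. With $M$ defined from $\Lambda$ as before and $N=\begin{bmatrix}\Lambda&f&F\end{bmatrix}$, we have $M(z)M(\lambda)^*=N(z)N(\lambda)^*$. So there is a partial isometry $V$ with $M(z)V=N(z)$ for all $z$. Its restriction $U$ to $\sX\oplus\sU$ is a contraction satisfying \eqref{rowid}. Partition $U$ as in \eqref{defU}. The first component of \eqref{rowid} gives $\Lambda=C(I-ZA)^{-1}$, and then the second gives \eqref{real}.
\end{proof}

\begin{cor}\label{corprod}
\textup{(i)} If $f$ and $g$ have contractive realizations and $fg$ is defined, then $fg$ has a contractive realization, which is finite if the given ones are finite.

\textup{(ii)} A matrix Schur function of one of the variables has a contractive realization on $\BD^d$, and it has a finite one if it is rational.
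\end{cor}

\begin{proof}[\bf Proof]
For (i), let $\Lambda_f,F_f$ and $\Lambda_g,F_g$ be as in \eqref{fundid}. Then \eqref{fundid} holds for $fg$, on the direct sums of the state spaces, with $\Lambda=\begin{bmatrix}\Lambda_f&f\Lambda_g\end{bmatrix}$ and $F=\begin{bmatrix}F_f&fF_g\end{bmatrix}$.

For (ii), take the state spaces of the other variables to be zero. If $g$ is a Schur function, then $(I-g(z)g(\lambda)^*)/(1-z\bar\lambda)$ is a positive kernel, so \eqref{fundid} holds with $F=0$. The rational case is Arov's theorem. It is also the case $G=I$, $K=g$ of \cite[Theorems 1.1 and 1.2]{FtHK}.
\end{proof}

Let $\sigma\in H^\infty$. An analytic function $q$ on $\BD$ will be called \emph{admissible for} $\sigma$ if
\begin{equation}\label{adm}
|\sigma(w)-2q(w)-q(w)^2|\le1-|q(w)|^2\qquad(w\in\BD).
\end{equation}
Such a $q$ is necessarily a Schur function.

\begin{thm}\label{thmred}
Let $\sigma\in H^\infty$, and let $f_\sigma$ be given by \eqref{deff}.
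\begin{itemize}
\item[\textup{(i)}] $f_\sigma\in\SA(\BD^3)$ if and only if there is an admissible function for $\sigma$.
\item[\textup{(ii)}] If $\sigma$ is rational, then $f_\sigma$ has a finite contractive realization if and only if there is a rational admissible function for $\sigma$.
\end{itemize}
\end{thm}

\begin{proof}[\bf Proof]
We write $w$ for $z_3$. Step 1 proves necessity in both items, and Steps 2 and 3 prove sufficiency.

\smallskip\noindent\textbf{Step 1: The function $q$.}
Let $U$ be the contraction in a contractive realization of $f_\sigma$. Partition it as $[U_{ij}]_{i,j=1}^2$ relative to the decomposition of its space into $\sX_3$ and $(\sX_1\oplus\sX_2)\oplus\BC$, and put
\[
U(w)=U_{22}+wU_{21}(I-wU_{11})^{-1}U_{12}=\begin{bmatrix}A(w)&B(w)\\ C(w)&D(w)\end{bmatrix}\quad\mbox{on}\quad\begin{bmatrix}\sX_1\oplus\sX_2\\ \BC\end{bmatrix}.
\]
As the transfer function of a contraction, $U(w)$ is a Schur function. It is rational if the realization is finite. Let $J=I_{\sX_1}\oplus(-I_{\sX_2})$ and $\Delta=z_1I_{\sX_1}\oplus z_2I_{\sX_2}=xI+yJ$. Eliminating the $\sX_3$-component of $\Lambda$ from \eqref{rowid} gives $\begin{bmatrix}\Lambda'\Delta&1\end{bmatrix}U(w)=\begin{bmatrix}\Lambda'&f_\sigma\end{bmatrix}$, where $\Lambda'$ is the remaining part of $\Lambda$. Therefore
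\[
f_\sigma=D(w)+C(w)\big(I-\Delta A(w)\big)^{-1}\Delta B(w).
\]
In the rest of this step we suppress the argument $w$. Since $f_\sigma$ is homogeneous of degree three in $(x,y)$, we have $f_\sigma=C\Delta A\Delta A\Delta B$. Comparison of the coefficients of $x^3$ and $xy^2$ yields $CA^2B=1$ and $\sigma=\alpha+\beta+\gamma$, where
\[
\alpha=CAJAJB,\qquad\beta=CJA^2JB,\qquad\gamma=CJAJAB.
\]
Put $q=(\alpha+\gamma)/2$. This function is analytic on $\BD$, it is rational if the realization is finite, and $\sigma-2q=\beta$.

Fix $w\in\BD$. The row $CA$ and the column $AB$ are contractions whose product is $1$. Hence $AB$ is a unit vector and $CA=(AB)^*$. Consider the unit vector $v=JAB$ and the vectors $g=AJB$ and $h=(CJA)^*$, which have norm at most one. Then $\alpha=v^*g$, $\gamma=h^*v$ and $\beta=h^*g$. Consequently
\[
|\beta-\alpha\gamma|=|h^*(I-vv^*)g|\le\sqrt{1-|\alpha|^2}\sqrt{1-|\gamma|^2}\le1-\tfrac12\big(|\alpha|^2+|\gamma|^2\big).
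\]
Now use $q^2-\alpha\gamma=(\alpha-\gamma)^2/4$ and the parallelogram law to get
\[
|\beta-q^2|\le1-\tfrac12\big(|\alpha|^2+|\gamma|^2\big)+\tfrac14|\alpha-\gamma|^2=1-|q|^2.
\]
Thus $q$ is admissible for $\sigma$.

\smallskip\noindent\textbf{Step 2: The outer spectral factor.}
Let $q$ be admissible for $\sigma$, and put $r=\sigma-2q$. We construct Schur functions $\varphi$ and $u$ such that
\begin{equation}\label{phiu}
|q|^2+|\varphi|^2\le1\ands r=q^2+u\varphi^2\quad\mbox{on }\BD.
\end{equation}
If $r=q^2$, take $\varphi=u=0$. Otherwise $\log|r-q^2|$ is integrable on $\BT$, and by \eqref{adm} so is $\log(1-|q|^2)$. Let $\varphi$ be an outer function with $|\varphi|^2=1-|q|^2$ a.e.\ on $\BT$. The inequality in \eqref{phiu} follows from the maximum principle. Since $\varphi^2$ is outer and $|r-q^2|\le|\varphi|^2$ a.e.\ on $\BT$, the quotient $u=(r-q^2)/\varphi^2$ is a Schur function. If $\sigma$ and $q$ are rational, then $\varphi$ is rational by the Fej\'er--Riesz theorem, and hence $u$ is rational too.

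\smallskip\noindent\textbf{Step 3: The realization.}
Put
\[
Y(w)=\frac1{\sqrt2}\begin{bmatrix}1&q(w)\\ 0&\varphi(w)\\ 1&-q(w)\\ 0&\varphi(w)\end{bmatrix}.
\]
We have $Y(w)^*Y(w)=\diag(1,|q(w)|^2+|\varphi(w)|^2)$. Thus $Y$ and $Y^\top$ are Schur functions. By \eqref{phiu},
\[
Y^\top\diag(1,u,1,u)\diag(z_1,z_1,z_2,z_2)\,Y=\begin{bmatrix}x&qy\\ qy&rx\end{bmatrix}.
\]
Since $2q+r=\sigma$, it follows that
\begin{equation}\label{factor}
f_\sigma=\begin{bmatrix}x&y\end{bmatrix}Y^\top\diag(1,u,1,u)\diag(z_1,z_1,z_2,z_2)\,Y\begin{bmatrix}x\\ y\end{bmatrix}.
\end{equation}
Moreover,
\[
\begin{bmatrix}x\\ y\end{bmatrix}=\frac1{\sqrt2}\begin{bmatrix}1&1\\ 1&-1\end{bmatrix}\cdot\begin{bmatrix}z_1&0\\ 0&z_2\end{bmatrix}\cdot\frac1{\sqrt2}\begin{bmatrix}1\\ 1\end{bmatrix}.
\]
After splitting the diagonal factors, \eqref{factor} expresses $f_\sigma$ as a product of matrix Schur functions, each depending on at most one variable. All of them are rational if $\sigma$ and $q$ are. Corollary \ref{corprod} completes the proof.
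\end{proof}

\section{Proof of Theorem \ref{mainthm1}}\label{secProof1}

We start by rewriting \eqref{adm} as a linear matrix inequality. For $q,r\in\BC$ consider the Carath\'eodory--Toeplitz matrix
\[
T(q,r)=\begin{bmatrix}1&\bar q&\bar r\\ q&1&\bar q\\ r&q&1\end{bmatrix}.
\]
The Schur complement of its central entry has diagonal entries $1-|q|^2$ and lower left entry $r-q^2$. Hence $T(q,r)\ge0$ if and only if $|r-q^2|\le1-|q|^2$, and $T(q,r)>0$ if and only if this inequality is strict. Furthermore,
\begin{equation}\label{detT}
\det T(q,r)=1-2|q|^2-|r|^2+r\bar q^2+\bar rq^2.
\end{equation}
For $q,\sigma\in H^\infty$ the entries of $T(q,\sigma-2q)$ are bounded harmonic functions. Therefore $q$ is admissible for $\sigma$ if and only if $T(q,\sigma-2q)\ge0$ a.e.\ on $\BT$.

For numbers $q$ and $\sigma$ put $R=3+2\re\sigma$ and $\zeta=1+\sigma-q$. With $e=\begin{bmatrix}1&1&1\end{bmatrix}^\top$ we have
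\begin{equation}\label{Te}
T(q,\sigma-2q)e=\begin{bmatrix}\bar\zeta& R-2\re\zeta&\zeta\end{bmatrix}^\top\ands e^*T(q,\sigma-2q)e=R.
\end{equation}
Thus, if $T(q,\sigma-2q)\ge0$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{CS}
|\zeta|^2\le R\ands(R-2\re\zeta)^2\le R.
\end{equation}

For $\sigma=\sigma_t$ the function $R$ has an explicit outer spectral factor:
\begin{equation}\label{defPhi}
3+2\re\sigma_t(w)=t|\Phi(w)|^2\quad(w\in\BT),\quad\mbox{where}\quad\Phi(w)=(1+w)^3.
\end{equation}
Dividing by $\Phi$ removes the degeneracy at $w=-1$. For $t\ge0$, $w\in\BT$ and $\eta\in\BC$, set $q=1+\sigma_t(w)-\Phi(w)\eta$ and
\[
L(t,w,\eta)=\begin{bmatrix}1&\bar q&t\overline{\Phi(w)}-\eta-\bar w^3\bar\eta\\ q&1&\eta\\ t\Phi(w)-\bar\eta-w^3\eta&\bar\eta&t\end{bmatrix}.
\]
The matrix $L$ is a smooth function of its arguments, and for fixed $w$ it is real affine in $(t,\eta)$. From \eqref{Te}, \eqref{defPhi} and $\overline{\Phi(w)}=\bar w^3\Phi(w)$ we obtain, for $w\ne-1$,
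\begin{equation}\label{congr}
L(t,w,\eta)=N^*\,T\big(q,\sigma_t(w)-2q\big)N,\quad\mbox{where}\quad N=\begin{bmatrix}0&0&1/\Phi(w)\\ 1&0&1/\Phi(w)\\ 0&1&1/\Phi(w)\end{bmatrix}.
\end{equation}
Note that $N$ is invertible.

\begin{lem}\label{lemeta}
A function $q$ is admissible for $\sigma_t$ if and only if $q=1+\sigma_t-\Phi\eta$, where $\eta\in H^\infty$ and $L(t,w,\eta(w))\ge0$ a.e.\ on $\BT$. In that case $|\eta|\le\sqrt t$ on $\BD$.
\end{lem}

\begin{proof}[\bf Proof]
If $q$ is admissible, then $|1+\sigma_t-q|\le\sqrt t\,|\Phi|$ a.e.\ on $\BT$, by \eqref{CS} and \eqref{defPhi}. Since $\Phi$ is outer, $\eta=(1+\sigma_t-q)/\Phi$ belongs to $H^\infty$ and is bounded by $\sqrt t$. The rest follows from \eqref{congr}.
\end{proof}

\begin{lem}\label{lemstrict}
\textup{(i)} If $t>0$ is small enough, then $L(t,w,0)>0$ for all $w\in\BT$.

\textup{(ii)} If $0<t\le1/9$ and $w\in\BT$, then $L(t,w,\eta)>0$ for some $\eta\in\BC$.
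\end{lem}

\begin{proof}[\bf Proof]
For $t>0$ a Schur complement shows that $L(t,w,0)>0$ if and only if
\[
1-|1+\sigma_t(w)|^2-t|\Phi(w)|^2>0.
\]
The left side tends to $3/4$ uniformly as $t\to0$, and for $w=-1$ it equals $3/4$ for every $t$. This proves (i), and (ii) for $w=-1$.

Let $w\ne-1$. By \eqref{congr} it suffices to show that $\sigma_t(w)$ lies in the convex set $\Gamma=\{2q+r\mid T(q,r)>0\}$. We claim that $s\in\Gamma$ whenever
\begin{equation}\label{inGamma}
R=3+2\re s>0\ands|s+1|<1+\sqrt R.
\end{equation}
To see this, choose $\kappa$ with $\kappa^2=s+1$ and $\re\kappa\ge0$, and put $q=\kappa-1$ and $r=q^2$. Then $2q+r=s$, and $T(q,r)>0$ provided $|q|<1$. The latter means that $|\kappa|^4<4(\re\kappa)^2$. Since $4(\re\kappa)^2=2|s+1|+2\re(s+1)$, this is the inequality $(|s+1|-1)^2<R$. So the claim holds if $|s+1|\ge1$. If $|s+1|<1$, then $s$ lies on a vertical segment whose endpoints are at distance one from $-1$. These endpoints have the same value of $R$, and hence they belong to $\Gamma$. By convexity $s\in\Gamma$.

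Now let $s=\sigma_t(w)$, where $w=\cos\theta+i\sin\theta$ with $|\theta|<\pi$, and put $c=\cos(\theta/2)\in(0,1]$. Then $R=64tc^6>0$, $\re(s+1)=(R-1)/2$, and
\[
\im s=t(15\sin\theta+6\sin2\theta+\sin3\theta)=2t(3+4c^2+8c^4)\sin\theta.
\]
As $\sin^2\theta=4c^2(1-c^2)$, we get $(\im s)^2=16t^2(9c^2+15c^4+40c^6-64c^{12})$. Therefore
\begin{align*}
4\big((1+\sqrt R)^2-|s+1|^2\big)&=3+8\sqrt R+6R-R^2-4(\im s)^2\\
&=3+64\sqrt t\,c^3+384tc^6-64t^2(9c^2+15c^4+40c^6)\\
&\ge(3-144t^2)+64(\sqrt t-24t^2)c^3+(384t-2560t^2)c^6.
\end{align*}
In the last line we used $c^2\le c^3+1/4$ and $c^4\le c^3$. For $0<t\le1/9$ all three terms in that line are positive. Thus \eqref{inGamma} holds.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{mainthm1}]
The proof has four parts.

\smallskip\noindent\textsc{Part 1.} We define $t_*$. Let $\mathcal I$ be the set of all $t\ge0$ for which $\sigma_t$ has an admissible function. This set is convex, because $T(q,\sigma_t-2q)$ is real affine in $(t,q)$. It is closed by Montel's theorem. It contains $0$, for which $q=-1/2$ is admissible, and by Lemmas \ref{lemeta} and \ref{lemstrict} it contains all small positive $t$.

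Suppose $q$ is admissible for $\sigma_{1/9}$, and apply \eqref{CS} at $w=0$. There $R=20/9$, while $|\zeta|=|\eta(0)|\le1/3$ by Lemma \ref{lemeta}. Hence
\[
(R-2\re\zeta)^2\ge(14/9)^2>20/9=R,
\]
contradicting \eqref{CS}. Thus $\mathcal I=[0,t_*]$ with $0<t_*<1/9$. By Theorem \ref{thmred}, $f_{\sigma_t}\in\SA(\BD^3)$ if and only if $t\le t_*$. This gives item (iii) and the first half of item (ii).

\smallskip\noindent\textsc{Part 2.} We prove item (i). By Theorem \ref{thmred} it suffices to find an admissible polynomial, and for $t=0$ we have done so. Let $0<t<t_*$. Choose $t_0\in(0,t)$ with $L(t_0,w,0)>0$ on $\BT$, and write $t=\tau t_*+(1-\tau)t_0$ with $0<\tau<1$. Let $\eta_*$ correspond, as in Lemma \ref{lemeta}, to an admissible function for $\sigma_{t_*}$, and put $\eta=\tau\eta_*$. For some $\varepsilon>0$ we then have
\[
L(t,w,\eta(w))=\tau L(t_*,w,\eta_*(w))+(1-\tau)L(t_0,w,0)\ge\varepsilon I\quad\mbox{a.e.\ on }\BT.
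\]
Let $K_n$ be the Fej\'er kernel, and let $m$ be normalized Lebesgue measure on $\BT$. The Fej\'er means $\eta_n$ of $\eta$ are analytic polynomials. As $L$ is real affine in its last argument,
\[
L(t,w,\eta_n(w))=\int_\BT K_n(w\bar\xi)L(t,w,\eta(\xi))\,dm(\xi).
\]
Since $\eta$ is bounded, $\|L(t,w,\eta(\xi))-L(t,\xi,\eta(\xi))\|$ is at most a constant times $|w-\xi|$. The integral of $K_n(w\bar\xi)|w-\xi|$ with respect to $\xi$ does not depend on $w$ and tends to zero. Hence $L(t,w,\eta_n(w))>0$ on $\BT$ for large $n$. For such $n$ the polynomial $1+\sigma_t-\Phi\eta_n$ is admissible.

\smallskip\noindent\textsc{Part 3.} From now on $\sigma=\sigma_{t_*}$. Assume that $f_\sigma$ has a finite contractive realization. By Theorem \ref{thmred} there is a rational admissible function $q$. Put $r=\sigma-2q$. In this part we show that
\begin{equation}\label{flat}
1-2qq^*-rr^*+r(q^*)^2+r^*q^2=0
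\end{equation}
as an identity of rational functions.

The function $\eta$ of Lemma \ref{lemeta} is rational and bounded, hence continuous on the closed disc. So $L(t_*,w,\eta(w))\ge0$ for every $w\in\BT$. Suppose \eqref{flat} fails. Then, by \eqref{detT} and \eqref{congr}, this matrix is singular only on a finite subset $E$ of $\BT$. By Lemma \ref{lemstrict}(ii) and Lagrange interpolation there is a polynomial $\chi$ with $L(t_*,w,\chi(w))>0$ for $w\in E$. The same inequality then holds on an open subset $O$ of $\BT$ containing $E$.

Put $\tilde\eta=(1-\delta)\eta+\delta\chi$. On $O$ we have $L(t_*,w,\tilde\eta(w))>0$ for every $\delta\in(0,1]$. On the compact set $\BT\setminus O$ this holds when $\delta$ is small. Fix such a $\delta>0$. By continuity, $L(t,w,\tilde\eta(w))>0$ on $\BT$ for some $t>t_*$. Lemma \ref{lemeta} gives $t\in\mathcal I$, which contradicts Part 1. Thus \eqref{flat} holds.

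\smallskip\noindent\textsc{Part 4.} We show that \eqref{flat} is impossible. First we check that
\begin{equation}\label{nonzero}
r(0)\ne0\ands r(0)\ne q(0)^2.
\end{equation}
We have $r(0)=-\frac12-10t_*+2\eta(0)$ and $|\eta(0)|\le\sqrt{t_*}$. Since $10t-2\sqrt t+\frac12>0$ for all $t\ge0$, the first assertion follows. Suppose $r(0)=q(0)^2$. Then $(1+q(0))^2=1+\sigma(0)$ is real. Together with $|q(0)|\le1$ this forces $q(0)$ to be real. But then
\[
\eta(0)=1+\sigma(0)-q(0)=1+q(0)+q(0)^2\ge3/4,
\]
whereas $|\eta(0)|<1/3$. This proves \eqref{nonzero}.

Substituting $r^*=\sigma^*-2q^*$ into \eqref{flat}, we find
\begin{equation}\label{parity}
\sigma^*\,(r-q^2)=r\,(q^*)^2+2(r-q-q^2)\,q^*+1.
\end{equation}
The functions $q$ and $r$ are analytic at the origin, and $\sigma^*$ has a pole of order three there because $t_*>0$. By \eqref{nonzero} the left side of \eqref{parity} has a pole of order exactly three. If $q^*$ is analytic at the origin, then so is the right side. If $q^*$ has a pole of order $n\ge1$ there, then by \eqref{nonzero} the right side has a pole of order exactly $2n$. In both cases we have a contradiction, and item (ii) is proved.
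\end{proof}

\section{Proof of Theorem \ref{mainthm2}}\label{secProof2}

In this section $v=4z_1^2z_2^2$, $p=1+v$ and $\mu=\|M_p\|^2$. By $\sH_0$ we denote the closed span of $1,v,v^2,\ldots$ in $H^2_2$. From $\|v^n\|^2=16^n((2n)!)^2/(4n)!$ we get
\begin{equation}\label{defb}
b_n:=\frac{\|v^n\|^2}{\|v^{n-1}\|^2}=\frac{4n(4n-2)}{(4n-1)(4n-3)}=1+\frac1{2n}+O(n^{-2}).
\end{equation}
In particular, $\|v\|^2=8/3$ and $\|v^2\|^2=128/35$.

\begin{lem}\label{lemeig}
We have $\mu>9/2$, and there is a nonzero $h\in\sH_0$ with $M_pM_p^*h=\mu h$.
\end{lem}

\begin{proof}[\bf Proof]
The vector $1+v/2$ gives
\[
\mu\ge\frac{\|1+\frac32v+\frac12v^2\|^2}{\|1+\frac12v\|^2}=\frac{1+6+32/35}{5/3}=\frac{831}{175}>\frac92.
\]
For each multi-index $\alpha$ with $\min(\alpha_1,\alpha_2)\le1$, let $\sH_\alpha$ be the closed span of the monomials $z^\alpha v^n$, $n\ge0$. These spaces reduce $M_v$, their orthogonal sum is $H^2_2$, and on each of them $M_v$ is a weighted shift with positive weights. For every multi-index $\beta$,
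\[
\frac{\|2z_1z_2z^\beta\|^2}{\|z^\beta\|^2}=\frac{4(\beta_1+1)(\beta_2+1)}{(|\beta|+1)(|\beta|+2)}\le\frac{|\beta|+2}{|\beta|+1},
\]
with equality if $\beta_1=\beta_2$. The right side decreases with $|\beta|$, and $v=(2z_1z_2)^2$. Hence the $n$-th weight on $\sH_\alpha$ is at most the $n$-th weight $\sqrt{b_n}$ on $\sH_0$. Thus the matrix of $M_p|_{\sH_\alpha}$ has nonnegative entries, bounded by the corresponding entries for $\sH_0$. It follows that $\|M_p|_{\sH_0}\|^2=\mu$.

Since $b_n\to1$, the operator $M_p|_{\sH_0}$ is a compact perturbation of $I+S$, where $S$ is the unweighted shift. So the essential spectrum of $M_pM_p^*|_{\sH_0}$ is contained in $[0,4]$. The norm $\mu$ of this nonnegative operator exceeds $4$, and is therefore an eigenvalue.
\end{proof}

\begin{lem}\label{lemann}
Let $h$ be as in \textup{Lemma \ref{lemeig}}. If $\psi$ is a polynomial and $M_\psi^*h=0$, then $\psi=0$.
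\end{lem}

\begin{proof}[\bf Proof]
Put $h_n=\langle h,v^n\rangle$. For $n\ge1$ we have $M_v^*v^n=b_nv^{n-1}$, and hence $M_pM_p^*v^n=v^{n+1}+(1+b_n)v^n+b_nv^{n-1}$. The eigenvalue equation gives
\begin{equation}\label{rec}
h_{n+1}+(1+b_n-\mu)h_n+b_nh_{n-1}=0\qquad(n\ge1).
\end{equation}
Because $b_n\ne0$ and $h\ne0$, the sequence $(h_n)$ is not eventually zero.

Suppose $\psi\ne0$. After multiplying $\psi$ by a monomial we may assume that it contains some power of $v$ with a nonzero coefficient. Let $\sum_ja_jv^j$ be the part of $\psi$ in $\sH_0$. The other monomials of $\psi$ remain orthogonal to $\sH_0$ when they are multiplied by $v^n$. Thus
\[
0=\langle h,\psi v^n\rangle=\sum_j\bar a_jh_{n+j}\qquad(n\ge0).
\]
This is a nontrivial recurrence with constant coefficients. Consequently, for large $n$, $h_n$ is a nonempty finite sum of terms $\rho^nP(n)$, with distinct nonzero numbers $\rho$ and nonzero polynomials $P$. The sequences $(\rho^n)$ are linearly independent over the rational functions of $n$, and $b_n$ is rational in $n$. Hence each term satisfies \eqref{rec} separately for large $n$:
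\[
\rho P(n+1)+(1+b_n-\mu)P(n)+\rho^{-1}b_nP(n-1)=0.
\]
Fix one term and let $\nu=\deg P$. Divide by $P(n)$, and use \eqref{defb} together with $P(n\pm1)/P(n)=1\pm\nu/n+O(n^{-2})$. The terms of order $1$ and of order $1/n$ give
\[
\mu=2+\rho+\rho^{-1}\ands(1+\rho)\big(1-2\nu(1-\rho)\big)=0.
\]
As $\mu\ne0$, we have $\rho\ne-1$. So $\nu\ge1$ and $\rho=1-1/(2\nu)\in[1/2,1)$. But then $\mu\le9/2$, contrary to Lemma \ref{lemeig}.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{mainthm2}]
On the ball $I-Z(z)Z(\lambda)^*=(1-\langle z,\lambda\rangle)I$. By Lemma \ref{lemlurk}, a matrix function $g$ therefore belongs to $\SA(\BB_2)$ if and only if the kernel $(I-g(z)g(\lambda)^*)/(1-\langle z,\lambda\rangle)$ is positive, that is, $\|M_g\|\le1$. In particular, $f=p/\sqrt\mu$ belongs to $\SA(\BB_2)$.

Let $F$ be as in item (i), with entries $F_j$. Then $M_fM_f^*+\sum_jM_{F_j}M_{F_j}^*\le I$. Since $M_fM_f^*h=h$, we get $M_{F_j}^*h=0$ for each $j$. Write $F_j=\psi/\chi$ with polynomials $\psi$ and $\chi\ne0$. Then $M_\psi^*h=M_\chi^*M_{F_j}^*h=0$, and Lemma \ref{lemann} shows that $F_j=0$. This proves (i).

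Assume that $f$ has a finite contractive realization. Lemma \ref{lemlurk} provides rational row functions $\Lambda$ and $F$ of finite length such that
\[
\frac{1-f(z)\overline{f(\lambda)}-F(z)F(\lambda)^*}{1-\langle z,\lambda\rangle}=\Lambda(z)\Lambda(\lambda)^*.
\]
This is the analogue of \eqref{completion}. It shows that $\begin{bmatrix}f&F\end{bmatrix}\in\SA(\BB_2)$, so $F=0$ by (i). For $z_2=\lambda_2=0$ the left side now equals $(1-\mu^{-1})/(1-z_1\bar\lambda_1)$. This kernel has infinite rank, whereas the right side has finite rank. The contradiction proves (ii).
\end{proof}

\section{Proof of Theorem \ref{mainthm3}}\label{secProof3}

We need two rules for changing a realization. First, if $V$ and $W$ are constant contractions, then
\begin{equation}\label{absorb}
D+C(I-VZWA)^{-1}VZWB=D+(CV)\big(I-Z(WAV)\big)^{-1}Z(WB).
\end{equation}
The new coefficients form the operator $(W\oplus I)U(V\oplus I)$, which is a contraction if $U$ is. Second, for scalar $f$ we may transpose \eqref{real} relative to orthonormal bases of the state spaces. This gives a contractive realization with the same state spaces on the polyball of transposed matrices.

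\begin{proof}[\bf Proof of Theorem \ref{mainthm3}]
The implication (iii)$\Rightarrow$(i) consists of the theorems of Arov \cite{Ar79} and Knese \cite[Theorem 1.3]{Kn21}. These state that a rational matrix function without poles and with contractive values on $\BD$, respectively $\BD^2$, has a finite contractive realization. The implication (i)$\Rightarrow$(ii) is trivial.

Assume that $\Omega$ is neither $\BD$ nor $\BD^2$. Then $k\ge3$, or some block is not of size $1\times1$. By transposing and reordering the blocks, we may suppose that $k\ge3$ or $m_1\ge2$. In the first case let $\Omega_0=\BD^3$, and let $\pi:\Omega\to\Omega_0$ select the upper left entries of the first three blocks. In the second case let $\Omega_0=\BB_2$, and let $\pi$ select the first two entries in the first row of $z^{(1)}$. Let $\iota:\Omega_0\to\Omega$ put the coordinates back in these positions and set all other entries equal to zero. Then $\pi\circ\iota$ is the identity.

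Write $Z_0$ for the function $Z$ associated with $\Omega_0$, using the same state spaces for the selected blocks. There are coordinate embeddings $V$ and $W$ such that
\[
Z_0(\pi(z))=V^*Z(z)W\quad(z\in\Omega),\qquad Z(\iota(z))=VZ_0(z)W^*\quad(z\in\Omega_0).
\]
Let $f\in\SA(\Omega_0)$ be the polynomial of Theorem \ref{mainthm1}(ii) or Theorem \ref{mainthm2}. By the first identity and \eqref{absorb}, the polynomial $f\circ\pi$ belongs to $\SA(\Omega)$. By the second identity and \eqref{absorb}, a finite contractive realization of $f\circ\pi$ would give one of $f\circ\pi\circ\iota=f$. No such realization exists, so (ii) fails.
\end{proof}

\section{The strictly contractive case}\label{secstrict}

On the disc a rational Schur function has a contractive realization whose state dimension is its McMillan degree \cite{Ar79,FtHK}. For the realizations obtained in \cite{GKVW16} there is no bound in terms of the degree, even among the multiples of a single polynomial.

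\begin{cor}
Let $\Omega$ be a polyball other than $\BD$ and $\BD^2$. There is a scalar polynomial $f\in\SA(\Omega)$, of degree at most six, such that the least state dimension of a contractive realization of $\rho f$ tends to infinity as $\rho\uparrow1$.
\end{cor}

\begin{proof}[\bf Proof]
Take the polynomial constructed in Section \ref{secProof3}. Suppose that $\rho_n\uparrow1$ and that the functions $\rho_nf$ have contractive realizations of bounded state dimension. Along a subsequence the dimension of each state space is constant, and the matrices \eqref{defU} converge to a contraction. Since $\|Z(z)\|<1$, we can pass to the limit in \eqref{real}. This gives a finite contractive realization of $f$, which is impossible.
\end{proof}

By the same argument, the least state dimension in Theorem \ref{mainthm1}(i) tends to infinity as $t\uparrow t_*$.

\section{Example}\label{secexample}

We illustrate the three steps of Section \ref{seccompl} on a family for which the extreme member does have a finite contractive realization. Let $\sigma(w)=sw$ with $s\ge0$. If $s>3/2$, then $3+2\re\sigma$ is negative near $w=-1$, and by \eqref{CS} there is no admissible function. If $s\le3/2$, then $q(w)=sw/3$ is admissible, since
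\[
|\sigma-2q-q^2|+|q|^2\le\frac s3+\frac{2s^2}9\le1.
\]
For $s=3/2$, Step 2 gives
\[
q(w)=\frac w2,\qquad\varphi(w)=\frac{\sqrt3}2,\qquad u(w)=\frac{2w-w^2}3.
\]
Formula \eqref{factor} now writes $x^3+\frac32z_3xy^2$ as a product of polynomial Schur functions of one variable each, and Corollary \ref{corprod} turns this into a finite contractive realization.

In this family the limit on $s$ is imposed at a single point of the circle. For the family \eqref{defsigma}, Lemma \ref{lemstrict} shows that the constraint can be met at each point of the circle separately for values of $t$ beyond $t_*$. There the limit comes from the analyticity of $q$, and this is what leads to the identity \eqref{flat}.

\end{document}
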